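\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ulrich bundles on non-special surfaces}
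\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be a smooth complex surface of degree $d$ and sectional genus $g\le d$, with $\Hl^1(X,\cO_X(1))=0$. We prove that $X$ carries an Ulrich bundle, provided its Albanese image is not a curve of genus at least $2$. If $X$ is regular, then $g\le d+1$ suffices and the bundle has rank $4$. The bundles are direct images of rank $2$ bundles on a ribbon over $X$ whose dualizing sheaf is $\cO(1)$. As applications: (1) every regular canonical surface has an Ulrich bundle of rank $2$ and a Pfaffian Chow form; and (2) all surfaces of general type covered by the theorem are of Ulrich wild representation type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a sufficient condition, close to a numerical one, for an embedded surface to carry Ulrich bundles, and to show that it then usually carries arbitrarily large families of them. Eisenbud, Schreyer and Weyman asked whether every projective variety supports an Ulrich sheaf (\cite{ESW}; pg. 543). Once one exists, it is natural to ask whether the variety is of Ulrich wild representation type. Kleppe and Mir\'o-Roig studied this second question for determinantal varieties, starting from Ulrich line bundles (cf. \cite{KM}). On most varieties there is no such starting point, and existence is the main difficulty.

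For complex surfaces, existence is known for abelian surfaces (cf. \cite{B}), for K3 surfaces (cf. \cite{F}), for non-special surfaces with $p_g=q=0$ (cf. \cite{C1}), and for sufficiently high multiples of any polarization (cf. \cite{CoH}). The closest result to ours is due to Casnati \cite{C2}. He constructs rank $2$ Ulrich bundles on non-special regular surfaces under further conditions on linear systems built from the hyperplane class $H$ and the canonical class $K$, with applications to pluricanonical embeddings. In positive characteristic every polarized smooth surface has an Ulrich bundle (cf. \cite{P}). Over $\CC$ this is false: Anghel \cite{A1} has found counterexamples, among them a surface with $K=4H$ (\cite{A2}; Corollary 4.3). So some hypothesis is needed.

Our main result asks for no nefness or effectivity of $H-K$. It only compares degrees: since $2g-2=H^2+H\cdot K$, the inequality $g\le d+1$ means $H\cdot K\le H^2$.

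\begin{theorem}\label{main}
Let $X\subset\PP^N$ be a smooth complex projective surface of degree $d$ and sectional genus $g$, with $\Hl^1(X,\cO_X(1))=0$.
\begin{itemize}
\item[(1)] If $q(X)=0$ and $g\le d+1$, then $X$ carries an Ulrich bundle of rank $4$.
\item[(2)] If $g\le d$ and the Albanese image of $X$ is not a curve of genus at least $2$, then $X$ carries an Ulrich bundle.
\end{itemize}
In both cases $X$ is of Ulrich wild representation type whenever $d+4\chi(\cO_X)>K^2+4$, and in particular whenever $X$ is of general type.
\end{theorem}

The idea is the following. If $H=K$, an Ulrich bundle is, up to twist, a bundle $\cG$ such that $\cG$ and $\cG(K)$ have no cohomology, and one can look for $\cG$ among the deformations of a sum of two ideal sheaves of points. Deforming such sheaves to bundles is a classical technique (cf. \cite{G} and \cite{Ar}), and deformations of torsion free sheaves produce the Ulrich bundles of \cite{F}, \cite{C2} and \cite{CoH}. The new step is to reduce an arbitrary polarization to the canonical one. We replace $X$ by a non-reduced surface $Y$, finite over $X$, whose dualizing sheaf is the pull-back of $H$. Points are replaced by subschemes of length $2$ transversal to $X$, and the inequality $H\cdot K\le H^2$ is what makes them impose the expected number of conditions.

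\vskip 2mm
The paper is arranged as follows. Section 2 introduces the ribbon $Y$ and the deformation theory that we use. Section 3 gives a criterion for the existence of an Ulrich bundle in terms of two finite subschemes of $Y$. In Section 4 we construct these subschemes and prove the existence statements. Section 5 treats wildness, and Section 6 discusses the cases that remain open.

\vskip 2mm
\noindent\underline{Notation.} We work over $\CC$. Throughout, $X$ is a smooth connected projective surface with canonical class $K$, irregularity $q$ and geometric genus $p_g$, and $H$ is an ample and globally generated line bundle on $X$. We set
\begin{equation}\label{ab}
L:=H-K,\qquad a:=\chi(\cO_X),\qquad b:=\chi(H)=a+\tfrac12H\cdot L .
\end{equation}
Line bundles on $X$ are written additively when convenient, and keep their names when pulled back to $Y$.

\section{Background and preparatory results}

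\begin{definition}
A non-zero vector bundle $\cE$ on $X$ is \emph{Ulrich} for $H$ if $\Hl^i(\cE(-H))=\Hl^i(\cE(-2H))=0$ for all $i$. We call it \emph{balanced} if $c_1(\cE)$ is numerically equivalent to $\frac r2(K+3H)$, where $r$ is its rank.
\end{definition}

For very ample $H$ this is the usual notion of Ulrich bundle (\cite{ESW}; Proposition 2.1).

\begin{lemma}\label{formal}
\begin{itemize}
\item[(1)] If $X$ has a balanced Ulrich bundle for $H$, then it has one for $H+\eta_0$, for every $\eta_0\in\Pic^0(X)$.
\item[(2)] If $\nu:X'\to X$ is finite \'etale and $\cE$ is a balanced Ulrich bundle for $\nu^*H$, then $\nu_*\cE$ is a balanced Ulrich bundle for $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $j=1,2$, the set of $\eta\in\Pic^0(X)$ such that $\cE(-jH)\otimes\eta$ has no cohomology is open and non-empty. Hence a general twist of $\cE$ works. (2) follows from the projection formula and $K_{X'}=\nu^*K$.
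\end{proof}

\begin{construction}\label{ribbon}
Assume $H\cdot L\ge0$. If $L$ is trivial, we put $Y:=X$. Otherwise $\Hl^0(-L)=0$, and we let $Y$ be the split ribbon
$$\pi:Y:=\Spec_X\big(\cO_X\oplus\cO_X(-L)\big)\longrightarrow X,$$
where $\cO_X(-L)$ is an ideal of square zero. In both cases $Y$ is a projective Gorenstein surface, finite and flat over $X$. By duality for $\pi$, its dualizing sheaf is
$$\omega=\pi^*H .$$

Suppose that $Y$ is a ribbon. Then $\chi(\cO_Y)=a+b$, and for $\eta\in\Pic^0(X)$ we have
$$\Hl^0(Y,\omega\otimes\eta)=\Hl^0(X,H+\eta)\oplus\Hl^0(X,K+\eta).$$
We write its elements as pairs $(\beta,\alpha)$. Near $x\in X$ we have $\cO_Y=\cO_X[\tau]/(\tau^2)$. Given local coordinates $y_1,y_2$ at $x$ and a tangent vector $v=(v_1,v_2)$, the regular sequence $y_1-v_1\tau,\ y_2-v_2\tau$ defines a subscheme of $Y$ isomorphic to $\Spec\CC[\tau]/(\tau^2)$. We call it the \emph{tilted point} $(x,v)$. A section $(\beta,\alpha)$ vanishes on it if and only if, in local trivializations,
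\begin{equation}\label{tilt}
\beta(x)=0\qquad\text{and}\qquad\alpha(x)+\partial_v\beta(x)=0 .
\end{equation}
If $W\subseteq X$ is smooth and irreducible, a tilted point \emph{on $W$} is one with $x\in W$ and $v$ tangent to $W$. These are parametrized by a vector bundle over $W$.
\end{construction}

For sheaves $\cF,\cF'$ on $Y$ with finite locally free resolutions, Serre duality is the perfect pairing
$$\Ext^i(\cF,\cF')\times\Ext^{2-i}(\cF',\cF\otimes\omega)\longrightarrow\Hl^2(\omega)=\CC$$
given by the trace of the composition. This applies to the ideal sheaf $\cI_Z$ of a finite subscheme $Z\subset Y$ that is locally cut out by a regular sequence. We call such a $Z$ an \emph{lci subscheme}. For $z\in Z$, we denote by $Z^z\subset Z$ the subscheme of colength one defined by the socle of $\cO_{Z,z}$.

\begin{definition}
An lci subscheme $Z$ is \emph{Cayley--Bacharach} for a line bundle $N$ if, for every $z\in Z$, each section of $N$ vanishing on $Z^z$ vanishes on $Z$.
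\end{definition}

The next lemma is the usual input of the Serre construction.

\begin{lemma}\label{serre}
If $Z$ is Cayley--Bacharach for $\omega\otimes N$, there is $e\in\Ext^1(\cI_Z\otimes N,\cO_Y)$ that generates $\mathcal Ext^1(\cI_Z\otimes N,\cO_Y)\cong\cO_Z$. The functional
$$\lambda:\Hl^0(\omega\otimes N|_Z)\xrightarrow{\ \partial\ }\Hl^1(\cI_Z\otimes\omega\otimes N)\xrightarrow{\ e\ }\CC$$
then generates $\Hl^0(\omega\otimes N|_Z)^*$ as an $\cO_Z$-module.
\end{lemma}

\begin{proof}
Serre duality identifies the localization map $\Ext^1\to\Hl^0(\mathcal Ext^1)$ with the transpose of $\partial$. A functional generates if and only if it is non-zero on the socle at each point. The Cayley--Bacharach property says that $\partial$ is non-zero on each of these socles, so a general $e$ works.
\end{proof}

We write $\Ext^i(\cF,\cF)_0$ for the kernel of the trace. We need the standard fact that a smooth point of the quadratic obstruction cone is tangent to an actual deformation.

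\begin{lemma}\label{deform}
Let $\cF$ be a sheaf of positive rank on $Y$ with a finite locally free resolution, and let $\xi\in\Ext^1(\cF,\cF)_0$. Assume that $\xi\circ\xi=0$ and that the image of
$$\Ext^1(\cF,\cF)\longrightarrow\Ext^2(\cF,\cF),\qquad\zeta\mapsto\xi\circ\zeta+\zeta\circ\xi,$$
is $\Ext^2(\cF,\cF)_0$. Then $\cF$ has a flat deformation over $\CC[[t]]$ with first order class $\xi$.
\end{lemma}

\begin{proof}
Let $P^\bullet$ be the resolution, and let $\mathfrak g$ be the differential graded Lie algebra of derived sections of $\mathcal End^\bullet(P^\bullet)$. Its cohomology is $\Ext^*(\cF,\cF)$, and its Maurer--Cartan elements over an Artin ring define flat deformations of $\cF$ (cf. \cite{FIM} and \cite{IM}; the construction uses the resolution and not the smoothness of the ambient scheme). As the rank is non-zero, $\mathfrak g$ is the direct sum of its traceless part $\mathfrak g_0$ and a central summand. Thus $[\xi,-]:\Hl^1(\mathfrak g_0)\to\Hl^2(\mathfrak g_0)$ is onto.

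We solve $dw+\frac12[w,w]=0$ with $w=\sum_{i\ge1}t^iw_i$ in $\mathfrak g_0[[t]]$ and $w_1$ representing $\xi$. Since $\xi\circ\xi=0$, there is a solution modulo $t^3$. Given a solution modulo $t^{m+1}$ with $m\ge2$, the coefficient of $t^{m+1}$ in $\frac12[w,w]$ is a cocycle. Adding a cocycle $\zeta$ to $w_m$ changes it by $[w_1,\zeta]$, so we can make it exact and then choose $w_{m+1}$. This gives a formal deformation, which is algebraic by Grothendieck's existence theorem.
\end{proof}

\section{Deforming two ideal sheaves}

In this section $Y$ is as in Construction \ref{ribbon}. We fix $M_1,M_2\in\Pic^0(X)$ and put $\varepsilon_1:=M_1-M_2$ and $\varepsilon_2:=M_2-M_1$.

\begin{proposition}\label{criterion}
Let $Z_1,Z_2\subset Y$ be disjoint non-empty lci subschemes with ideal sheaves $\cI_1,\cI_2$. Assume:
\begin{itemize}
\item[(a)] their lengths add up to $2\chi(\cO_Y)$;
\item[(b)] $Z_i$ is Cayley--Bacharach for $\omega\otimes\varepsilon_i$, for $i=1,2$;
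\item[(c)] $\Hl^0(\cI_i^2\otimes\omega\otimes\varepsilon_i)=0$ for $i=1,2$;
\item[(d)] $\Hl^0(\cI_1\cI_2\otimes\omega)=0$.
\end{itemize}
Assume also one of the following:
\begin{itemize}
\item[(e)] there is $\eta\in\Pic^0(X)$ with $\Hl^0(\cI_i\otimes\omega\otimes M_i\otimes\eta)=0$ for $i=1,2$;
\item[(e$'$)] $M_1=M_2=\cO_X$, $\Hl^0(\cI_1\otimes\omega)=0$, the length of $Z_1$ is at least $\h^0(\omega)+2$, and $\Hl^0(\cI_2\otimes\omega)$ is spanned by a section $s_0$ that is invertible along $Z_1$.
\end{itemize}
Then there is a rank $2$ vector bundle $\cG$ on $Y$, with $\det\cG\in\Pic^0(Y)$, such that $(\pi_*\cG)(2H)$ is a balanced Ulrich bundle on $X$.
\end{proposition}

\begin{proof}
Put $\cF_i:=\cI_i\otimes M_i$ and $\cF:=\cF_1\oplus\cF_2$. In case (e$'$) we set $\eta:=\cO_X$. Let $\{i,j\}=\{1,2\}$. By (b) and Lemma \ref{serre} we have classes $e_i\in\Ext^1(\cF_i,M_j)$ with functionals $\lambda_i$. Since $\cF_i$ is locally free near $Z_j$, we have $\Ext^1(\cF_i,M_j|_{Z_j})=0$. So $e_i$ lifts to a class $\xi_i\in\Ext^1(\cF_i,\cF_j)$. We may change this lift by $\partial u_j$ for any
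$$u_j\in\Hom(\cF_i,M_j|_{Z_j})=\Hl^0(\varepsilon_j|_{Z_j}).$$
We will deform $\cF$ in the traceless direction $\xi:=\xi_1+\xi_2$.

\vskip 2mm
\noindent\underline{Step 1:} \emph{The lifts can be chosen so that $\xi\circ\xi=0$ and the map
\begin{equation}\label{inj}
\xi:\Hl^0(\cF\otimes\omega\otimes\eta)\longrightarrow\Hl^1(\cF\otimes\omega\otimes\eta)
\end{equation}
is injective.}

The space $\Ext^2(\cF_i,\cF_i)$ is dual to $\Hom(\cF_i,\cF_i\otimes\omega)=\Hl^0(\omega)$. Hence $\xi\circ\xi=0$ if and only if the functional
$$\Phi(s):=\tr(s\,\xi_1\circ\xi_2)=-\tr(s\,\xi_2\circ\xi_1),\qquad s\in\Hl^0(\omega),$$
is zero. The class $\partial u_j$ factors through the inclusion $\cF_i\subset M_i$. By cyclicity of the trace, adding $\partial u_j$ to $\xi_i$ therefore changes $\Phi(s)$ by
$$\pm\, e_j\circ\partial(u_js)=\pm\lambda_j(u_js).$$
Since $\lambda_j$ is a generator, these changes range over all functionals on $\Hl^0(\omega)$ that vanish on $\Hl^0(\cI_j\otimes\omega)$. By (d), the changes for $j=1$ and $j=2$ together span $\Hl^0(\omega)^*$, so we can achieve $\Phi=0$. In case (e) the source of (\ref{inj}) is zero, and we are done.

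In case (e$'$), multiplication by $s_0$ on $\cF_2$ factors as $\cF_2\subset\cO_Y\to\cF_2\otimes\omega$. Hence
$$\Phi(s_0)=e_1(\xi_2s_0),\qquad\text{where }\ \xi_2s_0\in\Hl^1(\cI_1\otimes\omega).$$
As $u_1$ varies, $\xi_2s_0$ ranges over a coset of $\partial\Hl^0(\omega|_{Z_1})$, because $s_0$ is invertible along $Z_1$. This subspace has dimension at least $2$, and $e_1$ is non-zero on it. So we can choose $u_1$ with $\xi_2s_0\neq0$ and $\Phi(s_0)=0$. Then (\ref{inj}) is injective and $\Phi$ vanishes on $\Hl^0(\cI_2\otimes\omega)$. A suitable $u_2$ now gives $\Phi=0$, without changing $\xi_2$.

\vskip 2mm
\noindent\underline{Step 2:} \emph{The class $\xi$ satisfies the hypotheses of Lemma \ref{deform}.}

By Serre duality, we must show that every $\varphi\in\Hom(\cF,\cF\otimes\omega)$ with $\varphi\circ\xi=\xi\circ\varphi$ is multiplication by a section of $\omega$. The diagonal entries of $\varphi$ are sections $\sigma_1,\sigma_2$ of $\omega$. Its other entries are
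$$s_i\in\Hom(\cF_j,\cF_i\otimes\omega)=\Hl^0(\cI_i\otimes\omega\otimes\varepsilon_i).$$
The commutation relation reads
$$s_i\circ\xi_i=\xi_j\circ s_j\qquad\text{and}\qquad(\sigma_j-\sigma_i)\,\xi_i=0 .$$
Localize at a point of $Z_i$. There $\cF_j$ is free, so $\xi_j$ vanishes, while $\xi_i$ generates $\mathcal Ext^1(\cI_i,\cO_Y)\cong\cO_{Z_i}$. As $\cI_i$ has projective dimension one, we have
$$\mathcal Ext^1(\cI_i,\cI_i)=\cI_i\otimes\mathcal Ext^1(\cI_i,\cO_Y)\cong\cI_i/\cI_i^2,$$
and $s_i\circ\xi_i$ corresponds to the class of $s_i$. The first relation and (c) give $s_i=0$. The second relation shows that $\sigma_1-\sigma_2$ vanishes on $Z_1$ and on $Z_2$, so $\sigma_1=\sigma_2$ by (d).

\vskip 2mm
\noindent\underline{Step 3:} \emph{The deformation gives an Ulrich bundle.}

Let $\widetilde\cF$ be the deformation given by Lemma \ref{deform}. At a point of $Z_i$, with $\cI_i=(f_1,f_2)$, the sheaf $\cF$ is the cokernel of $(f_1,f_2,0):\cO\to\cO^3$. By flatness, $\widetilde\cF$ is the cokernel of a vector
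$$(f_1+tg_1,\ f_2+tg_2,\ tg_3).$$
The class of $g_3$ in $\cO_{Z_i}$ is, up to sign, the local class of $\xi_i$. So $g_3$ is a unit, and the vector vanishes only where $t=0$. The non-free locus of $\widetilde\cF$ is proper over $\CC[[t]]$, so it lies in the closed fibre.

Let $k$ be the algebraic closure of $\CC((t))$. The generic fibre of $\widetilde\cF$ gives a rank $2$ bundle $\cG_0$ on $Y_k$ with $\delta:=\det\cG_0\in\Pic^0(Y_k)$. A non-zero section of $\widetilde\cF\otimes\omega\otimes\eta$, divided by a suitable power of $t$, would reduce to a non-zero element of the kernel of (\ref{inj}). Hence the open set
$$U:=\{\theta\in\Pic^0(Y_k)\ \mid\ \Hl^0(\cG_0\otimes\omega\otimes\theta)=0\}$$
is non-empty. Choose $\theta\in U$ with $\theta^{-1}\otimes\delta^{-1}\in U$, and put $\cG:=\cG_0\otimes\theta$. Since $\cG_0^\vee\cong\cG_0\otimes\delta^{-1}$, we get
$$\Hl^0(\cG\otimes\omega)=\Hl^0(\cG^\vee\otimes\omega)=0 .$$
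A non-zero section of $H$ gives an injection $\cO_Y\to\omega$, so $\Hl^0(\cG)=\Hl^0(\cG^\vee)=0$ as well. By duality, $\Hl^2(\cG)=\Hl^2(\cG\otimes\omega)=0$. Finally, (a) gives $\chi(\cG)=\chi(\cG\otimes\omega)=0$. So $\cG$ and $\cG\otimes\omega$ have no cohomology.

Spreading out and specializing, we obtain a bundle $\cG$ with the same properties over $\CC$. As $\omega=\pi^*H$, the bundle $(\pi_*\cG)(2H)$ is Ulrich. Its first Chern class is numerically $4K$ if $Y=X$, and $8H-2L=2(K+3H)$ otherwise, so it is balanced.
\end{proof}

\section{Existence of Ulrich bundles}

We begin with an interpolation lemma for tilted points. Its proof uses the fact that general tangent vectors impose independent conditions in characteristic zero (cf. \cite{CM}).

\begin{lemma}\label{interp}
Assume that $Y$ is a ribbon. Let $W$ be either $X$ or a smooth irreducible curve in $X$, and let $\eta\in\Pic^0(X)$. Let $a'$ and $b'$ be the ranks of the restriction maps from $\Hl^0(K+\eta)$ and $\Hl^0(H+\eta)$ to $W$. Let $Z$ be the union of $n$ general tilted points on $W$, and let $s=(\beta,\alpha)\in\Hl^0(\omega\otimes\eta)$.
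\begin{itemize}
\item[(1)] If $n\ge a'$ and $2n\ge a'+b'$, then $s$ vanishes on $Z$ if and only if $\beta|_W=\alpha|_W=0$.
\item[(2)] If both inequalities are strict, then $Z$ is Cayley--Bacharach for $\omega\otimes\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
A general point of $W$ imposes one condition on any non-zero space of sections of a line bundle on $W$. If the space has dimension at least $2$, a general point with a general tangent vector imposes two, because the associated rational map has non-zero differential. By induction, $m$ general points and $m'$ further general points with tangent vectors annihilate any given space of dimension at most $m+2m'$.

(1) The ``if'' part is clear from (\ref{tilt}). The converse is an open condition on an irreducible parameter space, so it is enough to check it for one configuration. Take general points $x_1,\dots,x_n$, with $v_i=0$ for $i\le a'$ and $v_i$ general for $i>a'$. If $s$ vanishes on this configuration, then $\alpha$ vanishes at $x_1,\dots,x_{a'}$, so $\alpha|_W=0$. By (\ref{tilt}), $\beta$ then vanishes at $a'$ points and on $n-a'$ tangent vectors. Since $2n-a'\ge b'$, we get $\beta|_W=0$.

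(2) It suffices to show that a section vanishing on $Z^z$ has $\beta|_W=\alpha|_W=0$. By symmetry we may take $z=x_n$, and we use the same configuration. Passing to $Z^z$ only removes the second equation of (\ref{tilt}) at $x_n$. Since $n>a'$, we still get $\alpha|_W=0$. There remain $2n-a'-1\ge b'$ conditions on $\beta$, so $\beta|_W=0$.
\end{proof}

\begin{theorem}\label{regular}
Assume $q=0$, $\Hl^1(H)=0$ and $H\cdot L\ge0$. Then $X$ has a balanced Ulrich bundle of rank $4$. If $H=K$, it has one of rank $2$ with determinant $4K$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{criterion} with $M_1=M_2=\cO_X$. Here $\h^0(K)=a-1$. We distinguish three cases.

\vskip 2mm
\noindent\underline{Case a:} $H=K$. Then $Y=X$. Let each $Z_i$ consist of $a$ general points. No non-zero section of $K$ vanishes at $a-1$ of them, so (a)--(e) hold. We get a bundle of rank $2$, with determinant $4K$ because $\Pic^0(X)=0$. The sum of two copies has rank $4$.

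\vskip 2mm
In the remaining cases $Y$ is a ribbon and $\Hl^2(H)=\Hl^0(-L)^*=0$. Thus $\h^0(H)=b\ge a$ and $\h^0(\omega)=a+b-1$.

\vskip 2mm
\noindent\underline{Case b:} $H\neq K$ and $a+b=2n$. Let each $Z_i$ consist of $n$ general tilted points on $X$. We have $n>a-1$ and $2n>a+b-1$. By Lemma \ref{interp}, each $Z_i$ is Cayley--Bacharach for $\omega$ and $\Hl^0(\cI_i\otimes\omega)=0$. So (a)--(e) hold.

\vskip 2mm
\noindent\underline{Case c:} $H\neq K$ and $a+b=2n+1$, so that $n\ge a$. Let $\Gamma\in|H|$ be smooth and irreducible, with equation $\beta_0$, and put $s_0:=(\beta_0,0)$. Let $Z_1$ consist of $n+1$ general tilted points on $X$, and $Z_2$ of $n$ general tilted points on $\Gamma$.

As in Case b, $Z_1$ is Cayley--Bacharach and $\Hl^0(\cI_1\otimes\omega)=0$. Its length is $\h^0(\omega)+2$, and it is disjoint from $\Gamma$. On $W=\Gamma$ we have $b'=b-1$, and $a'=a-1$ because $\Hl^0(-L)=0$. Both inequalities of Lemma \ref{interp} are strict. Hence $Z_2$ is Cayley--Bacharach and $\Hl^0(\cI_2\otimes\omega)=\CC s_0$. Since $\Gamma$ is smooth, $s_0$ does not lie in $\cI_2^2$. So (a)--(d) and (e$'$) hold.
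\end{proof}

On an irregular surface we use generic vanishing. Put
$$V(X):=\{\eta\in\Pic^0(X)\ \mid\ \Hl^1(K+\eta)\neq0\}.$$
By \cite{GL2}, this is a finite union of translates of subtori.

\begin{lemma}\label{gv}
If $q>0$ and the Albanese image of $X$ is not a curve of genus at least $2$, then $V(X)\neq\Pic^0(X)$.
\end{lemma}

\begin{proof}
If the image is a surface, this is the generic vanishing theorem of \cite{GL1}. Otherwise $q=1$, and the Albanese map $f$ is a fibration over an elliptic curve with $R^1f_*\cO_X(K)$ trivial. Hence
$$\h^1(K+f^*\eta)=\h^1(f_*\cO_X(K)\otimes\eta)+\h^0(\eta).$$
Taking $\eta$ trivial gives $\h^1(f_*\cO_X(K))=0$. So both terms vanish for general $\eta$.
\end{proof}

\begin{theorem}\label{irregular}
Assume $q>0$, $V(X)\neq\Pic^0(X)$, $\Hl^1(H)=0$ and $H\cdot L>0$. Then $X$ has a balanced Ulrich bundle. If $a+b$ is even and $b\ge q-1$, it has one of rank $4$.
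\end{theorem}

\begin{proof}
Since $H\cdot L>0$, we have
\begin{equation}\label{neg}
\Hl^0(-L+\eta)=0\quad\text{for all }\eta\in\Pic^0(X).
\end{equation}
For general $\eta$ we have $\h^0(K+\eta)=a$. By semicontinuity and base change, we also have that $\Hl^1(H+\eta)=0$, that $\h^0(H+\eta)=b$, and that $H+\eta$ is globally generated.

Suppose first that $a+b=2n$ and $b\ge q-1$. Then $n>a\ge0$, and $2n\ge a+q-1=p_g$. Take $M_1$ general and $M_2=\cO_X$. Choose smooth irreducible curves $\Gamma_i\in|H+\varepsilon_i|$, with equations $\beta_i$, and then a general $\eta\in\Pic^0(X)$. Let $Z_i$ consist of $n$ general tilted points on $\Gamma_i$. By (\ref{neg}), no non-zero section of a twist of $K$ by $\Pic^0(X)$ vanishes on $\Gamma_i$. We check the hypotheses of Proposition \ref{criterion}, of which (a) is clear.

For the twist $\varepsilon_i$ and $W=\Gamma_i$ we have $a'=a$ and $b'=b-1$. Lemma \ref{interp} gives (b), and shows that $\Hl^0(\cI_i\otimes\omega\otimes\varepsilon_i)$ is spanned by $(\beta_i,0)$. As $\Gamma_i$ is smooth, (c) follows.

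For the twist $M_i+\eta$, both restriction maps to $\Gamma_i$ are injective, with $a'=a$ and $b'=b$. Lemma \ref{interp}(1) gives (e).

For (d), let $(\beta,\alpha)\in\Hl^0(\omega)$ vanish on $Z_1\cup Z_2$. No non-zero section of $H$ or of $K$ vanishes on $\Gamma_1$ or on $\Gamma_2$. So each of the $2n$ general supporting points imposes a new condition on these spaces, until they are exhausted. As $2n\ge b$, we get $\beta=0$. By (\ref{tilt}), $\alpha$ then vanishes at these points, and $2n\ge p_g$ gives $\alpha=0$. This proves the second assertion.

We reduce the general case to this one by \'etale covers. Let $\nu:X'\to X$ be the connected cyclic cover defined by a point $\rho\in\Pic^0(X)$ of prime order $\ell$. For a line bundle $N$ on $X$ we have
$$\Hl^1(X',\nu^*N)=\bigoplus_{j=0}^{\ell-1}\Hl^1(X,N+j\rho).$$
It follows that, for general $\eta_0$, the pair $(X',\nu^*(H+\eta_0))$ again satisfies the assumptions of the theorem. Its invariants are $\ell a$ and $\ell b$. By Lemma \ref{formal}, it suffices to treat this pair.

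Taking $\ell=2$, we may assume that $a+b$ is even. Now let $\ell$ be large. The set $V(X)$ contains $O(\ell^{2q-2})$ points of order $\ell$, whereas $\Pic^0(X)$ has at least $\ell^{2q-1}$ subgroups of order $\ell$. So one of these subgroups meets $V(X)$ only in the origin. The corresponding cover has the same irregularity as $X$, and $\ell b\ge q-1$. The first part of the proof applies to it.
\end{proof}

Theorems \ref{regular} and \ref{irregular}, together with Lemma \ref{gv}, prove the existence statements of Theorem \ref{main}. We record some special cases.

\begin{corollary}\label{cases}
Let $X\subset\PP^N$ be a smooth surface with hyperplane class $H$.
\begin{itemize}
\item[(1)] If $q=0$ and $H=K$, then $X$ has an Ulrich bundle of rank $2$, and its Chow form is the Pfaffian of a skew-symmetric matrix of linear forms in the Pl\"ucker coordinates.
\item[(2)] If $X$ is arithmetically Cohen--Macaulay and $g\le d+1$, then $X$ has an Ulrich bundle of rank $4$.
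\item[(3)] If $H-K$ is nef and big and the Albanese image of $X$ is not a curve of genus at least $2$, then $X$ has an Ulrich bundle. This applies to all $m$-canonical embeddings of such surfaces with $m\ge2$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) follows from Theorem \ref{regular}, since a rank $2$ Ulrich bundle with determinant $K+3H$ gives such a Pfaffian (\cite{ESW}; Section 3). In (2) we have $q=\h^1(H)=0$. In (3) we have $H\cdot L>0$, and $\Hl^1(H)=0$ by Kawamata--Viehweg vanishing.
\end{proof}

\section{Surfaces of Ulrich wild representation type}

In this section $H$ is very ample. As in \cite{KM}, we say that $X$ is of \emph{Ulrich wild representation type} if it has families of arbitrarily large dimension of pairwise non-isomorphic indecomposable Ulrich bundles. Following \cite{FPL} and \cite{KM}, we obtain them as extensions. We do not know that our bundles are stable, so we use all their stable factors at once.

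\begin{proposition}\label{wild}
If $X$ has a balanced Ulrich bundle and $H^2+4\chi(\cO_X)>K^2+4$, then $X$ is of Ulrich wild representation type.
\end{proposition}

\begin{proof}
Let $\cE$ be balanced of rank $r$, and put $\Delta:=2rc_2(\cE)-(r-1)c_1(\cE)^2$. Riemann--Roch gives
$$0=\frac{\chi(\cE(-H))}{r}=a+\frac{H^2-K^2}{8}-\frac{\Delta}{2r^2}.$$
Therefore
$$\chi(\cE,\cE)=r^2a-\Delta=-\frac{r^2}{4}\,(H^2-K^2+4a)<-r^2 .$$

Ulrich bundles are semistable, and their stable factors are Ulrich bundles (\cite{CH}; Theorem 2.9). Let $\cE_1,\dots,\cE_s$ be the distinct stable factors of $\cE$, with multiplicities $m_1,\dots,m_s$. Since $\chi(\cE_i,\cE_j)\ge\delta_{ij}-\ext^1(\cE_i,\cE_j)$ and $\sum m_i\le r$, we get
\begin{equation}\label{tits}
\sum_{i,j}m_im_j\ext^1(\cE_i,\cE_j)>\sum_im_i^2+r^2\ge2\sum_im_i^2 .
\end{equation}

Let $Q$ be the bipartite quiver with sources $1,\dots,s$, sinks $1',\dots,s'$, and $\ext^1(\cE_i,\cE_j)$ arrows from $i$ to $j'$. By (\ref{tits}), its Tits form takes a negative value. So some component of $Q$ is neither Dynkin nor Euclidean. By Kac's theorem (cf. \cite{K}), $Q$ has families of non-isomorphic indecomposable representations of arbitrarily large dimension.

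A representation $(V_i,W_j)$ of $Q$ defines an extension
$$0\longrightarrow\bigoplus_j\cE_j\otimes W_j\longrightarrow\mathcal U\longrightarrow\bigoplus_i\cE_i\otimes V_i\longrightarrow0,$$
and $\mathcal U$ is Ulrich. If the representation is indecomposable and not simple, then no copy of $\cE_i$ in the quotient lifts to $\mathcal U$. The left hand term is then the sum of the images of all maps $\cE_j\to\mathcal U$. Hence a morphism between two such bundles induces a morphism of representations, and an endomorphism inducing zero has square zero. It follows that these bundles are indecomposable, and that non-isomorphic representations give non-isomorphic bundles.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The bundles of Section 4 are balanced, so Proposition \ref{wild} applies. Suppose that $X$ is of general type. Then $a\ge1$ and $H\cdot K>0$, and the Hodge index theorem gives $K^2H^2\le(H\cdot K)^2$. If $H\cdot K<H^2$, then $K^2<H^2$ and the required inequality holds. If $H\cdot K=H^2$, then $K^2\le H^2$ and $a=b\ge\h^0(H)\ge4$, so it holds again.
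\end{proof}

\section{Final comments and a Conjecture}

Theorem \ref{main} falls short of a purely numerical criterion. We have not treated special embeddings, which include the canonical embeddings of irregular surfaces. Nor have we treated surfaces whose Albanese image is a curve of genus at least $2$, or irregular surfaces with $g=d+1$. In the first two situations $\omega\otimes\eta$ may have more than $\chi(\cO_Y)$ sections for every $\eta\in\Pic^0(X)$. The schemes $Z_i$ are then too short to annihilate them, and the remaining sections would have to be removed by the map (\ref{inj}). We expect that these restrictions come from the method.

\begin{conj}
Every smooth complex surface $X\subset\PP^N$ with $g\le d+1$ carries an Ulrich bundle.
\end{conj}

Some bound on $g$ is necessary here, since Anghel's surface with $K=4H$ has $g=\frac52d+1$. It would be interesting to find the supremum of the constants $c$ such that $g-1\le c\,d$ guarantees an Ulrich bundle.

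\end{document}
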